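\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=155mm,textheight=235mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\D}{\mathbb D}
\newcommand{\Pn}{\mathcal P_n}\newcommand{\Om}{\Omega}
\newcommand{\E}{\mathcal E}\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\title[The exact inradius of polynomial lemniscates]{The exact minimal inradius of polynomial lemniscates in high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $R_n$ be the least possible inradius of $\{z:|p(z)|<1\}$, where $p$ is monic of degree $n$ and has its zeros in the closed unit disk. Geng and Qiu showed that $nR_n\to\pi/2$. We prove the exact formula
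$R_n=2^{1/n}\sin^{1+1/n}\frac{\pi}{2n+2}$
for every $n\ge5000$. The only minimizers are $z^n-\lambda$ with $|\lambda|=1$, and a quadratic stability estimate holds. In every degree we prove $R_n\ge1/n$, which replaces the uniform constant $\log2$ by the optimal constant $1$. A comparison with a Bessel function places every competitor exponentially close to a model polynomial, and a second-order expansion then produces a larger disk. The exact value for $3\le n<5000$ is left open.
\end{abstract}
\maketitle

\section{Introduction}
Write $\D$ for the open unit disk, $B(a,r)$ for the open disk of center $a$ and radius $r$, and $\Pn$ for the set of polynomials $p(z)=\prod_{j=1}^n(z-z_j)$ with all $|z_j|\le1$. Put
\[
 \Om_p=\{z\in\C:|p(z)|<1\},\qquad
 \rho(p)=\sup\{r:B(a,r)\subset\Om_p\text{ for some }a\},\qquad
 R_n=\inf_{p\in\Pn}\rho(p).
\]
Our results are expressed through the number
\[
 H_n=2^{1/n}\Bigl(\sin\frac{\pi}{2n+2}\Bigr)^{1+1/n}
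\]
and, for $p(z)=z^n+\sum_{k<n}p_kz^k\in\Pn$, the quantity
\[
 d(p)=\max\{1-|p_0|,\ |p_1|,\dots,|p_{n-1}|\}.
\]
Thus $d(p)$ is the coefficient distance from $p$ to the family $z^n-\lambda$, $|\lambda|=1$.

\emph{Historical context and attribution.}
The problem of estimating $R_n$ is due to Erd\H{o}s, Herzog, and Piranian~\cite[Problem~3]{EHP}, who singled out the example $z^n-1$. Pommerenke~\cite{Pom} proved $R_n\ge1/(2en^2)$. Krishnapur, Lundberg, and Ramachandran~\cite{KLR} obtained the order $1/(n\sqrt{\log n})$, and they describe $z^n-1$ as the conjectured extremal polynomial. The bound $R_n\ge2^{1/n}-1>(\log2)/n$ came out of the public discussion of Problem~1039~\cite{EP}, through contributions of Price, Sothanaphan, Bloom, and Kitamura; see the account in~\cite{GQ}.

The closest earlier work is that of Geng and Qiu~\cite{GQ}. They proved $nR_n\to\pi/2$ by a compactness argument, which gives no rate, and they proved $R_n\le\rho(z^n-1)\le H_n$. We use their form of the kernel-product inequality and a weighted version of their variance disk. Two ideas also come from~\cite{GQ}: a small inradius forces exponential decay of $\max(-\log|p|)$ inside $\D$, and this decay should be combined with reflection in the unit circle. For the companion problem on the length of $\partial\Om_p$, the polynomial $z^n-1$ was shown to be extremal locally by Fryntov and Nazarov~\cite{FN}, in high degree by Tao~\cite{Tao}, and in all degrees in a preprint of Zhang~\cite{Zhang}. Those results are not used here.

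The main theorem identifies the minimum and the minimizers.

\begin{theorem}\label{thm:main}
Let $n\ge5000$. Then
\[
 R_n=H_n,
\]
and $\rho(p)=R_n$ holds for $p\in\Pn$ if and only if $p(z)=z^n-\lambda$ with $|\lambda|=1$. More precisely,
\begin{equation}\label{eq:main}
 \rho(p)\ge\min\Bigl\{\frac{\pi}{2n},\ H_n+\frac{d(p)^2}{100}\Bigr\}\qquad(p\in\Pn).
\end{equation}
\end{theorem}

In particular, the limit of~\cite{GQ} is approached from below:
\[
 nR_n=\frac\pi2\Bigl(1-\frac{\log n+1-\log\pi}{n}+O\Bigl(\frac{\log^2n}{n^2}\Bigr)\Bigr).
\]
Our second theorem determines the best constant that is valid in all degrees.

\begin{theorem}\label{thm:uniform}
For every $n\ge1$ we have $R_n\ge1/n$, with equality if and only if $n\le2$.
\end{theorem}

Hence $R_n=H_n$ also holds for $n=1,2$. We expect it to hold for every $n$, but we do not prove it for $3\le n<5000$.

Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:product}. The proof of Theorem~\ref{thm:main} has a global part and a local part. Suppose that $\rho(p)\le\pi/(2n)$. In Section~\ref{sec:global} we compare $-\log|p|$ with a multiple of $I_0(2n|z|/\pi)$, where $I_0$ is the modified Bessel function. A point of contact well inside $\D$ would produce a disk that is too large. The resulting decay rate $2n/\pi$ exceeds $n/2$, so the lower half of the coefficients is controlled, and reflection controls the upper half.

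The local part occupies Sections~\ref{sec:model} and~\ref{sec:local}. Every admissible perturbation of the model widens one of its $n$ lobes to first order, except in one real direction, which occurs when $n$ is even. In that direction the lobes widen and tilt to second order, and the widening is the larger effect.

\section{The product bound and the uniform constant}\label{sec:product}
The first lemma is a weighted form of~\cite[Lemma~3.1]{GQ}.

\begin{lemma}[Weighted variance disk]\label{lem:variance}
Let $p\in\Pn$, $a\in\C$, and $\sigma>0$. If $\prod_j(|a-z_j|^2+\sigma^2)\le1$, then $\rho(p)\ge\sigma$. Consequently,
\begin{equation}\label{eq:regularized}
 \rho(p)\le\sigma\quad\Longrightarrow\quad
 \prod_j(|z-z_j|^2+\sigma^2)\ge1\quad\text{for all }z\in\C.
\end{equation}
\end{lemma}
\begin{proof}
Put $m_j=(|a-z_j|^2+\sigma^2)^{-1}$, $M=\sum m_j$, and $b=M^{-1}\sum m_jz_j$. For every $z$,
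\[
 \sum_jm_j|z-z_j|^2=M|z-b|^2+\sum_jm_j|b-z_j|^2.
\]
At $z=a$ the left side equals $n-M\sigma^2$, so the last sum is at most $n-M\sigma^2$. The left side is therefore less than $n$ on $B(b,\sigma)$. On that disk the arithmetic--geometric mean inequality gives $|p(z)|^2<\prod m_j^{-1}\le1$. To obtain~\eqref{eq:regularized}, apply this with $\sigma'>\sigma$ and let $\sigma'\downarrow\sigma$.
\end{proof}

We quote the following inequality from~\cite[Lemma~2.1]{GQ}, where the method is credited to Sothanaphan and Kitamura. It is needed only for Theorem~\ref{thm:uniform}.

\begin{lemma}[Kernel product]\label{lem:kernel}
For $u_1,\dots,u_n$ on the unit circle and $0\le s<1$, one has $\prod_{i,j}|1-s\overline{u_i}u_j|\le(1-s^n)^n$.
\end{lemma}

\begin{proposition}[A bound in every degree]\label{prop:sigma}
For all $n\ge1$,
\[
 R_n^2\ge\sigma_n^2:=\bigl((3/2)^{2/n}-1\bigr)\bigl(1-2^{-2/n}\bigr).
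\]
\end{proposition}
\begin{proof}
Set $s=3^{-1/n}$, $K=(3/2)^{2/n}$, and $r=Ks$. Then $\sigma_n^2=(K-1)(1-Ks^2)$, so that $1+r^2+\sigma_n^2=K(1+s^2)$. Consider
\[
 F(z_1,\dots,z_n)=\prod_{i,j}\bigl(|rz_i-z_j|^2+\sigma_n^2\bigr).
\]
The function $\log F$ is continuous, and it is subharmonic in each variable. Its maximum on $\overline\D^{\,n}$ is thus attained at a point with all $|z_j|=1$. There each factor equals $K|1-s\overline{z_i}z_j|^2$, and Lemma~\ref{lem:kernel} gives
\[
 F\le K^{n^2}(1-s^n)^{2n}=1.
\]
So, for any $p\in\Pn$, some point $a=rz_i$ satisfies the hypothesis of Lemma~\ref{lem:variance} with $\sigma=\sigma_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Clearly $R_1=1$. For $n\ge2$, put $x=2/n\in(0,1]$. Then $n^2\sigma_n^2=4\phi(x)$, where
\[
 \phi(x)=\frac{(3/2)^x-1}{x}\cdot\frac{1-2^{-x}}{x}
 =\int_0^{\log(3/2)}\!\!\int_{-\log2}^0e^{x(s+t)}\,ds\,dt.
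\]
This function is convex, $\phi(1)=1/4$, and $\phi'(1)/\phi(1)=\log(27/4)-2<0$. Hence $\phi(x)>1/4$ for $x<1$. It follows that $R_2\ge1/2$ and that $R_n>1/n$ for $n\ge3$. Finally $R_2\le H_2=1/2$, by~\cite{GQ} or by Proposition~\ref{prop:model} below.
\end{proof}

\section{Small inradius and exponential coefficient stability}\label{sec:global}
Given $p\in\Pn$, choose unimodular $\lambda$ and $\xi$ so that $P(z)=\lambda p(\xi z)$ has the form
\begin{equation}\label{eq:normal}
 P(z)=1-z^n+\sum_{k=0}^{n-1}a_kz^k,\qquad a_0=-\delta,\quad\delta=1-|p(0)|\ge0.
\end{equation}
The zeros of $P$, again denoted by $z_j$, lie in $\overline\D$. Moreover $\rho(P)=\rho(p)$ and $\max_k|a_k|=d(p)$.

We shall use Carath\'eodory's inequality: if $h=\sum h_kz^k$ is holomorphic with $\Re h\ge0$ on $B(0,r)$, then $|h_k|r^k\le2\Re h_0$ for $k\ge1$.

\begin{lemma}[Reflection of the coefficients]\label{lem:reflection}
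For $1\le k\le n-1$,
\[
 |a_k+\overline{a_{n-k}}|\le2\delta\bigl(1+n\,d(p)\bigr).
\]
\end{lemma}
\begin{proof}
Let $P^*(z)=z^n\overline{P(1/\bar z)}=z^n-1+\sum_{k=1}^n\overline{a_{n-k}}z^k$. The quotient $P/P^*=\prod(z-z_j)/(1-\overline{z_j}z)$ is holomorphic and bounded by $1$ in $\D$. Thus $h=1+P/P^*$ has nonnegative real part and $h(0)=\delta$. All its Taylor coefficients therefore have modulus at most $2\delta$. Now compare the coefficients of $z^k$ in $P+P^*=hP^*$.
\end{proof}

The next lemma examines a function near a point where it touches a majorant, in the spirit of the Wiman--Valiron method~\cite{Hayman}. Recall that
\[
 e^{T\cos\phi}=\sum_{k\in\mathbb Z}I_{|k|}(T)e^{ik\phi},\qquad
 I_k(T)=\sum_{j\ge0}\frac{(T/2)^{2j+k}}{j!\,(j+k)!},
\]
and that $I_k(T)$ decreases in $k\ge0$ for fixed $T>0$. The series gives
\begin{equation}\label{eq:bessel}
\begin{aligned}
 I_0(5/2)&<3.290,&\quad I_0(4)&<11.31,&\quad I_0(5)&<27.3,\\
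 I_3(5/2)&<0.475,& I_4(4)&<1.42,& I_5(5)&<2.2.
\end{aligned}
\end{equation}

\begin{lemma}[A disk at a point of contact]\label{lem:touch}
Let $\nu$ be a probability measure on the unit circle, and put $E(w)=\int e^{\Re(w\bar\xi)}\,d\nu(\xi)$. Let $V$ be harmonic near $\{|w|\le5\}$, with $V\le E$ on this disk and $V(0)=1$. Then $V>0$ on some closed disk of radius $1$ contained in $B(0,5)$.
\end{lemma}
\begin{proof}
After a rotation, $\int\xi\,d\nu=\lambda\in[0,1]$. Put $X=\lambda\Re w$ and $s=|w|^2$, and expand $V(w)=\sum_{k\ge0}\Re(c_kw^k)$. The function $U=E-V$ is nonnegative and vanishes at $0$.

\emph{Terms of degree at most two.}
The gradient of $U$ vanishes at $0$, so $\Re(c_1w)=X$. The Hessian of $U$ at $0$ is positive semidefinite, with trace $\Delta E(0)=1$. Hence the quadratic part of $U$ is at most $s/2$. The quadratic part of $E$ is $\frac12\int(\Re w\bar\xi)^2d\nu\ge X^2/2$. Therefore
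\[
 \Re(c_2w^2)\ge(X^2-s)/2.
\]

\emph{Higher terms.}
On the circle $|w|=T\le5$, the function $U\ge0$ has mean $I_0(T)-1$, and this bounds all its Fourier coefficients. The $k$th Fourier coefficient of $E$ has modulus at most $I_k(T)$. Thus
\[
 |c_k|\le2T^{-k}\bigl(I_0(T)+I_k(T)-1\bigr)\qquad(k\ge1).
\]
Taking $T=5/2,\,4,\,5$ and using~\eqref{eq:bessel}, we get $|c_3|\le0.354$, $|c_4|\le0.092$, and $|c_k|\le57\cdot5^{-k}$ for $k\ge5$. For $|w|\le11/8$ the last bound gives $\sum_{k\ge5}|c_k||w|^k\le0.035s^2$. Since $|w|^3\le(s+s^2)/2$, we conclude that
\[
 V(w)\ge1+X+X^2/2-0.677s-0.304s^2\qquad(|w|\le11/8).
\]

\emph{Choosing the center.}
If $|w-3\lambda/8|\le1$, then $|w|\le11/8$ and $0\le s\le1+3X/4$. Substitution gives
\[
 V(w)\ge0.019+0.03625X+0.329X^2.
\]
This quadratic has negative discriminant, so it is positive.
\end{proof}

\begin{proposition}[Decay of the potential]\label{prop:decay}
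Let $n\ge5000$ and $\rho(p)\le\pi/(2n)$. Then $P$ has no zeros in $|z|\le\pi/4$, and on this disk
\[
 -\log|P(z)|\le A:=1800\,n^{3/2}e^{-(2/\pi-1/2)n}.
\]
\end{proposition}
\begin{proof}
Put $\kappa=2n/\pi$, and apply~\eqref{eq:regularized} with $\sigma=1/\kappa$. At $z=0$ every factor is at most $1+\sigma^2$, so
\[
 |z_j|^2\ge(1+\sigma^2)^{1-n}-\sigma^2\ge1-n\sigma^2\ge(1-\sigma)^2 .
\]
Thus $V=-\log|P|$ is harmonic near the disk $|z|\le R:=1-2/\kappa$. On this disk $|z-z_j|\ge\sigma$, so~\eqref{eq:regularized} gives $2^n|P(z)|^2\ge1$. In particular $V\le n/2$ there.

Let
\[
 J(z)=I_0(\kappa|z|)=\frac1{2\pi}\int_0^{2\pi}e^{\kappa\Re(ze^{-i\phi})}\,d\phi,
\]
and let $M$ be the maximum of $V/J$ on $|z|\le R$, attained at $z_*$. We may assume $M>0$. Suppose that $|z_*|\le R-5/\kappa$. The function $J(z_*+w/\kappa)/J(z_*)$ has the form of $E$ in Lemma~\ref{lem:touch}, and it majorizes $V(z_*+w/\kappa)/V(z_*)$ on $|w|\le5$. The lemma gives a closed disk of radius $1/\kappa$ inside the open set $\Om_P$. This contradicts $\rho(P)\le1/\kappa$.

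Hence $|z_*|>1-7/\kappa$, and $M\le n/(2I_0(\kappa-7))$. For $b\ge1$,
\[
 e^b\ge I_0(b)\ge\frac{e^b}\pi\int_0^{1/\sqrt b}\Bigl(1-\frac{b\phi^2}2\Bigr)d\phi\ge\frac{e^b}{4\sqrt b}.
\]
For $|z|\le\pi/4$ we have $\kappa|z|\le n/2$. Therefore $V(z)\le MI_0(n/2)\le2n\sqrt\kappa\,e^{7-\kappa+n/2}\le A$.
\end{proof}

\begin{proposition}[Exponential coefficient stability]\label{prop:global}
If $n\ge5000$ and $\rho(p)\le\pi/(2n)$, then
\[
 d(p)\le7200\,n^{3/2}e^{-0.0158n}\le n^{-6}.
\]
\end{proposition}
\begin{proof}
The second inequality holds at $n=5000$, where $\log7200+7.5\log n<73<79=0.0158n$. It persists for larger $n$, since $7.5/n<0.0158$. Put $r=\pi/4$ and $A'=Ar^{-n/2}$. We have
\[
 \frac2\pi-\frac12-\frac12\log\frac4\pi=0.01583\ldots,
\]
so it suffices to prove $d(p)\le4A'$. Note that $A\le A'/20$ and $A\le n^{-6}$.

Write $P=e^{-G}$ on $|z|\le r$, with $G=\sum G_kz^k$ and $G_0$ real. Then $0\le G_0\le A$, whence $\delta\le A$. Carath\'eodory's inequality for $A-G$ gives $|G_k|r^k\le2A$. Thus $\Sigma:=\sum_{k=1}^n|G_k|r^k\le2nA\le1$. Expanding the exponential, we find for $1\le k\le n/2$ that
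\[
 |a_k|r^k\le2A+(e^\Sigma-1-\Sigma)\le2A+4n^2A^2\le3A.
\]
So $|a_k|\le3A'$ for $0\le k\le n/2$. Lemma~\ref{lem:reflection} bounds the other coefficients and yields
\[
 d(p)\le3A'+2A+2nA\,d(p)\le3.1A'+0.1\,d(p).
\]
This implies $d(p)\le4A'$.
\end{proof}

\section{The lobe of the model polynomial}\label{sec:model}
From now on we write
\[
 \alpha=\frac\pi{2n+2},\qquad q=(2\sin\alpha)^{1/n},\qquad c=q\cos\alpha,\qquad H=H_n=q\sin\alpha.
\]
The set $\{|z^n-1|<1\}$ is the disjoint union of $n$ rotated copies of the lobe
\[
 L=\{re^{i\theta}:|\theta|<\pi/(2n),\ r>0,\ r^n<2\cos n\theta\}.
\]
The upper bound in the next proposition is contained in~\cite[Section~7]{GQ}.

\begin{proposition}[The inscribed disk]\label{prop:model}
For every $n\ge1$ we have $B(c,H)\subset L$ and $\rho(z^n-1)=H_n$.
\end{proposition}
\begin{proof}
The case $n=1$ is clear, so let $n\ge2$. Parametrize $\partial L\setminus\{0\}$ by $\psi=(n+1)\theta$, where $|\psi|<(n+1)\pi/(2n)<\pi$. Differentiating $r^n=2\cos n\theta$ gives
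\begin{equation}\label{eq:curvature}
 z'(\psi)=i\Gamma(\psi)e^{i\psi},\qquad\Gamma=\frac{2r^{1-n}}{n+1}.
\end{equation}
Thus the outer normal is $e^{i\psi}$, and the radius of curvature $\Gamma$ increases strictly with $|\psi|$. The corner at $0$ has angle $\pi/n$, so $L$ is convex. Its highest point is $z(\pi/2)=qe^{i\alpha}=c+iH$. By symmetry $L\subset\{|\Im z|<H\}$, and hence $\rho(z^n-1)\le H$.

It remains to show that every tangent line has signed distance at least $H$ from $c$. By symmetry take $\psi\ge0$. Integrating~\eqref{eq:curvature} from $\pi/2$ gives
\[
 D(\psi):=\Re\bigl[(z(\psi)-c)e^{-i\psi}\bigr]-H=\int_{\pi/2}^\psi(\Gamma(s)-H)\sin(\psi-s)\,ds.
\]
Since $\Im z(\pi/2)-\Im z(0)=H$, we also have $\int_0^{\pi/2}(\Gamma(s)-H)\cos s\,ds=0$. So $\Gamma-H$ changes sign, from negative to positive, at some $s_0\in(0,\pi/2)$. This shows $D(\psi)\ge0$ for $\psi\ge\pi/2$. For $\psi<\pi/2$, the function $k(s)=\max\{\sin(s-\psi),0\}/\cos s$ is nondecreasing on $[0,\pi/2)$, and
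\[
 D(\psi)=\int_0^{\pi/2}(\Gamma(s)-H)\bigl(k(s)-k(s_0)\bigr)\cos s\,ds\ge0.\qedhere
\]
\end{proof}

For $n\ge5000$ we have the elementary bounds
\begin{equation}\label{eq:sizes}
 1.57\le n\sin\alpha\le\frac\pi2,\qquad q^n\ge\frac3n,\qquad0.998\le q\le1,\qquad\frac1n\le H\le\frac\pi{10^4}.
\end{equation}
At the scale $H$, the lobe is then almost a straight strip near $c$. Put
\[
 Q=\{X+iY:|X|\le1.1,\ |Y|+X^2/600<1\}.
\]

\begin{lemma}[Flatness of the lobe]\label{lem:flat}
If $n\ge5000$, then $c+HQ\subset L$.
\end{lemma}
\begin{proof}
By convexity and symmetry, $L=\{x+iy:0<x<2^{1/n},\ |y|<h(x)\}$ for a function $h$ with $h(c)=H$ and $h'(c)=0$. If $|x-c|\le1.1H$ and $|y|\le H$, then $x>0$ and $|x+iy|\le q(1+1.1\alpha)$. Since $(1+1.1\alpha)^n<5.7$, such points lie in $\D$. By~\eqref{eq:curvature}, the curvature of the graph of $h$ over $|x-c|\le1.1H$ is at most
\[
 \frac{n+1}2\cdot5.7\,q^{n-1}=\frac{5.7(n+1)\sin\alpha}q<9.
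\]
Integration gives $|h'|/\sqrt{1+h'^2}\le9|x-c|<0.01$ on this interval. Hence $|h'|\le10|x-c|$ and $h(x)\ge H-5(x-c)^2$. The lemma follows because $5H\le1/600$.
\end{proof}

\section{Perturbation of the model}\label{sec:local}
We shall map part of $\Om_P$ into $L$ by a map close to the identity. The first lemma explains how to move the inscribed disk under such a map. For a function $v$ defined at $\pm i$, put
\[
 W(v)=\tfrac12\Im\bigl(v(i)-v(-i)\bigr),\qquad S(v)=-\tfrac12\Im\bigl(v(i)+v(-i)\bigr).
\]

\begin{lemma}[Recentering a disk]\label{lem:place}
Let $v$ be holomorphic near $\{|\zeta|\le2\}$, with $|v|\le\eta\le10^{-4}$ on this disk. Write $W=W(v)$ and $S=S(v)$, and suppose that
\[
 \E:=W+\max_\pm\Bigl\{|S|\,|\Re v'(\pm i)|+0.51|\Im v'(\pm i)|^2\Bigr\}+0.004\eta^2<0.
\]
Then $\zeta\mapsto\zeta+v(\zeta)$ maps the circle $|\zeta-iS|=1+|\E|/2$ into $Q$.
\end{lemma}
\begin{proof}
We have $|S|\le\eta$. Cauchy's estimates give $|v'(\pm i)|\le\eta$, as well as $|v'|\le2\eta$ and $|v''|\le3\eta$ on $|\zeta|\le1+2\eta$.

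First let $|\zeta-iS|=1$. Write $\zeta=i+iS+\xi$ and $\ell=|\xi|$. From $|i+\xi|=1$ we get $\Im\xi=-\ell^2/2$. Let $\zeta+v(\zeta)=X+iY$, so that $|X|\le\ell+\eta$. Since $S+\Im v(i)=W$, Taylor's formula at $i$ gives
\[
 Y\le1+W-\frac{\ell^2}2+S\Re v'(i)+|\Im v'(i)|\,\ell+\frac{\eta\ell^2}2+3\eta(\eta^2+\ell^2).
\]
Add $X^2/600\le(\ell^2+\eta^2)/300$ to obtain
\[
 Y+\frac{X^2}{600}\le1+W+S\Re v'(i)+|\Im v'(i)|\,\ell-0.496\ell^2+0.004\eta^2.
\]
Maximizing over $\ell$ bounds the right side by $1+\E$. The same argument for $\overline{v(\bar\zeta)}$ bounds $-Y+X^2/600$. Thus $|Y|+X^2/600\le1+\E$.

Finally, $|\E|\le|W|\le\eta$. Increasing the radius by $|\E|/2$ moves each image point by at most $0.51|\E|$ and keeps $|X|\le1.1$. It therefore changes $|Y|+X^2/600$ by less than $|\E|$.
\end{proof}

For the rest of this section, assume that $n\ge5000$ and $d(p)\le n^{-6}$. We separate the exceptional direction in~\eqref{eq:normal}. If $n=2m$ is even, put $t=\Im a_m$, $f_m=\Re a_m$, and $f_k=a_k$ for $k\ne m$. If $n$ is odd, put $t=0$ and $f_k=a_k$, and omit all terms containing $t$ below. Then
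\[
 P(z)=1-z^n+itz^m+f(z),\qquad f(z)=\sum_{k=0}^{n-1}f_kz^k,
\]
and Lemma~\ref{lem:reflection} gives
\begin{equation}\label{eq:f-reflect}
 f_0=-\delta,\qquad|f_k+\overline{f_{n-k}}|\le3\delta\quad(1\le k\le n-1).
\end{equation}
Let $\omega=e^{2\pi i/n}$, and define
\[
 b_k=q^k\cos\bigl((k+2)\alpha\bigr),\qquad
 \Lambda_j=\Re\sum_{k=0}^{n-1}b_kf_k\omega^{jk}.
\]
Note that $0\le b_k\le1$ for $0\le k\le n-1$. We shall see that $-\Lambda_j$ measures the first-order widening of the $j$th lobe.

\begin{lemma}[First-order gain]\label{lem:first}
For some $j\in\{0,\dots,n-1\}$,
\[
 \Lambda_j\le-\frac1{7n^2}\sum_{k=0}^{n-1}q^k|f_k|.
\]
\end{lemma}
\begin{proof}
Put $\mu=-\min_j\Lambda_j$. The mean of the $\Lambda_j$ is $-b_0\delta$, and $b_0\ge3/4$, so $3\delta\le4\mu$. The numbers $\Lambda_j+\mu$ are nonnegative with mean at most $\mu$. Their discrete Fourier coefficients thus have modulus at most $\mu$, which means that
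\[
 |b_kf_k+b_{n-k}\overline{f_{n-k}}|\le2\mu\qquad(1\le k\le n-1).
\]
Together with~\eqref{eq:f-reflect}, this gives $|b_k-b_{n-k}|\,|f_k|\le6\mu$. For $1\le k<n/2$,
\[
 b_k-b_{n-k}\ge2q^k\sin\frac{(n+4)\alpha}2\,\sin\frac{(n-2k)\alpha}2
 \ge\sqrt2\,q^k\sin\frac\alpha2\ge\frac{q^k}n.
\]
Hence $q^k|f_k|\le6n\mu$, and~\eqref{eq:f-reflect} gives $q^{n-k}|f_{n-k}|\le6n\mu+4\mu\le7n\mu$. Also $|f_0|\le2\mu$ and, for even $n$, $|f_m|\le3\delta/2\le2\mu$. Summing over $k$ proves the lemma.
\end{proof}

\begin{proposition}[Local extremality]\label{prop:local}
If $n\ge5000$, $p\in\Pn$, and $d(p)\le n^{-6}$, then
\[
 \rho(p)\ge H_n+\frac{d(p)^2}{100}.
\]
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:model}, we may assume $d(p)>0$. Put
\[
 \tau=|t|q^{-n/2},\qquad\beta=25\sum_kq^{k-n}|f_k|,\qquad\eps=5\tau+\beta>0.
\]
By~\eqref{eq:sizes}, $\eps\le25(n+1)q^{-n}d(p)\le9n^{-4}$. Fix the index $j$ supplied by Lemma~\ref{lem:first}.

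\emph{Mapping to the model lobe.}
Write $z=c+H\zeta$ with $|\zeta|\le2$. Then $q(1-\pi/n)\le|z|\le q(1+2\alpha)$. Hence $|z|/(nH)\le0.64$ and $(q/|z|)^n\le25$. Define
\[
 g=g_t+g_f,\qquad g_t=(-1)^jit\,z^{-m},\qquad g_f=z^{-n}f(\omega^jz).
\]
We have $|g_t|\le5\tau$ and $|g_f|\le\beta$. With the principal root, set
\[
 v(\zeta)=\frac zH\bigl[(1-g)^{1/n}-1\bigr].
\]
Then
\begin{equation}\label{eq:conjugate}
 P(\omega^jz)=1-z^n(1-g)=1-\bigl[c+H(\zeta+v(\zeta))\bigr]^n.
\end{equation}
The binomial series gives
\[
 \Bigl|(1-g)^{1/n}-1+\frac gn+\frac{n-1}{2n^2}g^2\Bigr|\le\frac{\eps^3}{2n}.
\]
Accordingly $v=v_1+v_2+v_3+v_4$, where
\[
 v_1=-\frac{zg_t}{nH},\qquad v_2=-\frac{zg_f}{nH},\qquad
 v_3=-\frac{(n-1)zg_t^2}{2n^2H}=\frac{(n-1)t^2}{2n^2H}z^{1-n}.
\]
Using $|g^2-g_t^2|\le2\beta\eps$, we obtain on $|\zeta|\le2$ the bounds
\begin{equation}\label{eq:v-bounds}
 |v|\le\eta:=0.65\eps,\qquad|v-v_1|\le\beta+\eps^2,\qquad|v_4|\le\beta\eps+\eps^3.
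\end{equation}
We now estimate the quantity $\E$ of Lemma~\ref{lem:place}. The points $\zeta=\pm i$ correspond to $z=qe^{\pm i\alpha}$.

\emph{The first-order term.}
Since $\sin((k+1-n)\alpha)=-\cos((k+2)\alpha)$, Lemma~\ref{lem:first} gives
\[
 W(v_2)=\frac{q^{-n}\Lambda_j}{n\sin\alpha}\le-\frac2\pi\cdot\frac{\beta}{175n^2}\le-\frac\beta{275n^2}.
\]

\emph{The middle coefficient.}
The function $v_1$ is a purely imaginary multiple of $z^{1-m}$, so $\Im v_1(i)=\Im v_1(-i)$ and $W(v_1)=0$. The gain comes from
\[
 W(v_3)=-\frac{n-1}{2n}\cdot\frac{\cos2\alpha}{n\sin\alpha}\,\tau^2\le-0.318\tau^2.
\]
For the losses, note that $m\alpha=\pi/4-\alpha/2$. Direct evaluation gives
\[
 |S(v_1)|=\frac{\cos((m-1)\alpha)}{n\sin\alpha}\,\tau\le0.451\tau,\qquad
 v_1'(\pm i)=(-1)^j\,\frac{m-1}n\,it\,q^{-m}e^{\mp im\alpha}.
\]
Thus $|\Re v_1'(\pm i)|$ and $|\Im v_1'(\pm i)|$ are at most $0.354\tau$. By~\eqref{eq:v-bounds} and Cauchy's estimate, replacing $v_1$ by $v$ changes $S$ and these derivatives by at most $\eps_1:=\beta+\eps^2$. The maximum in the definition of $\E$ is therefore at most
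\[
 (0.451\tau+\eps_1)(0.354\tau+\eps_1)+0.51(0.354\tau+\eps_1)^2\le0.224\tau^2+2\eps(\beta+\eps^2).
\]

\emph{Collecting the terms.}
From $\eps^2\le25\tau^2+2\beta\eps$ and $\eps\le9n^{-4}$ we get
\[
 0.004\eta^2\le0.043\tau^2+\beta\eps,\qquad3\eps^3\le0.001\tau^2+\beta\eps.
\]
Since $W(v_4)\le\beta\eps+\eps^3$, the preceding estimates add up to
\[
 \E\le-\frac\beta{275n^2}+(-0.318+0.224+0.043)\tau^2+4\beta\eps+3\eps^3
 \le-\frac{\tau^2}{20}-\frac\beta{300n^2}<0.
\]
By Lemmas~\ref{lem:place} and~\ref{lem:flat} and by~\eqref{eq:conjugate}, we have $|P(\omega^jz)|<1$ on a circle of radius $H(1+|\E|/2)$. The maximum principle extends this to the enclosed disk. Hence
\[
 \rho(p)-H\ge\frac{H\tau^2}{40}+\frac{H\beta}{600n^2}
 \ge\frac{qt^2}{80}+\frac{\max_k|f_k|}{24n^3}
 \ge\frac{t^2+\max_k|f_k|^2}{100}.
\]
Here we used $H\tau^2=qt^2/2$, the bounds~\eqref{eq:sizes}, and $|f_k|\le n^{-6}$. Finally, $d(p)^2\le t^2+\max_k|f_k|^2$.
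\end{proof}

\section{The exact minimal inradius}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge5000$ and $p\in\Pn$. If $\rho(p)>\pi/(2n)$, then~\eqref{eq:main} holds. Otherwise Proposition~\ref{prop:global} gives $d(p)\le n^{-6}$, and Proposition~\ref{prop:local} gives~\eqref{eq:main}.

Now $H_n\le\sin\alpha<\pi/(2n)$. So~\eqref{eq:main} shows that $\rho(p)\ge H_n$, with strict inequality unless $d(p)=0$. The condition $d(p)=0$ says that $p(z)=z^n-\lambda$ with $|\lambda|=1$. For such a polynomial, $\Om_p$ is a rotation of $\{|z^n-1|<1\}$, and Proposition~\ref{prop:model} gives $\rho(p)=H_n$.
\end{proof}

The threshold $5000$ has not been optimized. It arises because the factor $e^{-0.0158n}$ in Proposition~\ref{prop:global} has to absorb several powers of $n$. In the degrees that remain open, Propositions~\ref{prop:sigma} and~\ref{prop:model} give $\sigma_n\le R_n\le H_n$. For example, $0.338<R_3<0.351$.

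\section*{Declarations}
\noindent\textit{Verification scope.}
The proofs have not been formalized, and they involve no computer search. Their numerical content consists of the six Bessel values in~\eqref{eq:bessel} and the elementary estimates displayed in the text.

\end{document}
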